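\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cl}{cl}
\newcommand{\WL}{\dim_{\mathrm{WL}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{On the automorphism groups of spectral expanders and of primitive coherent configurations with a constituent of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babai showed that a spectral gap, together with a bound on the number of common neighbors, forces every non-trivial automorphism of a regular graph to move a constant fraction of the vertices. We find the gap needed for a much stronger conclusion. Let $X$ be a $k$-regular graph on $n$ vertices in which two vertices have at most $k/2$ common neighbors. If the non-trivial eigenvalues of $X$ are at most $k^{2/3}/16$ in absolute value, then individualizing $k^{O(1)}$ vertices splits $X$ completely under color refinement. For fixed $k$, such graphs therefore have polynomially many automorphisms and bounded Weisfeiler--Leman dimension. The threshold is sharp up to the constant: with $3k^{2/3}$ in place of $k^{2/3}/16$, the dimension can be linear in $n$. If the eigenvalues are $O(\sqrt{k})$, then $O(\log k)$ vertices suffice, and $X$ has $n^{O(\log k)}$ automorphisms.

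For primitive coherent configurations a polynomial bound holds with no spectral assumption and no restriction on the rank. If some non-diagonal constituent has degree $k$, then there are at most $n^{1+k^2\ln k}$ automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spectral gap. Splitting number. Our main results}

Let $X$ be a regular graph of degree $k\geq 1$ on $n$ vertices, with eigenvalues $k=\xi_1\geq\dots\geq\xi_n$. Put $\xi=\xi(X)=\max_{i\geq 2}|\xi_i|$, and let $q=q(X)$ be the largest number of common neighbors of two distinct vertices. Babai \cite{Babai-srg1} proved that every non-identity automorphism of $X$ moves at least
\begin{equation}\label{eq-babai}
 n\cdot\frac{k-\xi-q}{k}
\end{equation}
vertices. This inequality assumes no regularity beyond constant degree. It is a main tool in the motion bounds for strongly regular graphs \cite{Babai-srg1} and for primitive coherent configurations of rank~$4$ \cite{Kivva}.

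Motion bounds are a step toward bounding the order of the automorphism group. We ask when the same two parameters $\xi$ and $q$ control the order itself.

\begin{definition}
The \emph{splitting number} $b(X)$ is the least size of a set of vertices whose individualization, followed by color refinement, gives every vertex its own color.
\end{definition}

The pointwise stabilizer of such a set is trivial. The set also bounds the Weisfeiler--Leman dimension (see, e.g., \cite[Lemma~2.4]{Novotny}). Thus
\begin{equation}\label{eq-conseq}
 |\Aut(X)|\leq n^{b(X)}\qquad\text{and}\qquad \WL(X)\leq b(X)+1 .
\end{equation}
Our main result is a bound on $b(X)$ that does not depend on $n$. Throughout, $\log$ denotes the logarithm to base $2$.

\begin{theorem}[Main]\label{thm-main}
Let $0<\varepsilon\leq 1$ and let $X$ be a $k$-regular graph with
\[ q\leq (1-\varepsilon)k\qquad\text{and}\qquad \xi^3\leq \frac{\varepsilon^4k^2}{256}.\]
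Then
\[ b(X)\leq \left(\frac{256\,\xi^2}{\varepsilon^4k}\right)^{83}\log k .\]
In particular, if $q\leq k/2$ and $\xi\leq k^{2/3}/16$, then $b(X)\leq k^{O(1)}$.
\end{theorem}

We have not tried to optimize the exponent $83$. The exponent $2/3$ cannot be improved.

\begin{theorem}\label{thm-sharp}
Let $p$ be an odd prime and $k=p^2(p+1)$. There exist $c>0$ and arbitrarily large $k$-regular graphs $X$ with
\[ q=\frac{k}{p+1},\qquad \xi<3k^{2/3}\qquad\text{and}\qquad b(X)+1\geq \WL(X)\geq cn .\]
\end{theorem}

So, for these degrees, the largest possible splitting number jumps from bounded to linear while $\xi$ changes by a constant factor. For expanders with $\xi=O(\sqrt k)$, which include the non-bipartite Ramanujan graphs, Theorem~\ref{thm-main} takes the following form.

\begin{corollary}\label{cor-optimal}
Fix $a,\varepsilon>0$. If $k$ is sufficiently large, then every $k$-regular graph $X$ on $n$ vertices with $\xi\leq a\sqrt{k}$ and $q\leq(1-\varepsilon)k$ satisfies
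\[ b(X)=O(\log k),\qquad \WL(X)=O(\log k),\qquad |\Aut(X)|\leq n^{O(\log k)} .\]
\end{corollary}

The factor $\log k$ is needed in the bounds on $b(X)$ and $|\Aut(X)|$. The non-orthogonality graph of a symplectic space over $\F_2$ has $q=k/2$, $\xi=\sqrt{k/2}$ and $n^{\Theta(\log k)}$ automorphisms. A condition on $q$ is needed as well: replacing each vertex by a pair of twins doubles $k$ and $\xi$, and creates exponentially many automorphisms.

Our last result shows that in a primitive coherent configuration, small degree alone forces a polynomial bound.

\begin{theorem}\label{thm-pcc}
Let $\mathfrak X$ be a primitive coherent configuration of any rank on $n$ vertices. Suppose that $\mathfrak X$ has a constituent of degree $k\geq 2$. Then
\[ |\Aut(\mathfrak X)|\leq n^{1+k^2\ln k}\qquad\text{and}\qquad b(\mathfrak X)\leq 2+k^2\ln(k^4\ln n).\]
\end{theorem}

The exponent has to grow at least linearly in $k$, since a lattice graph of degree $k$ has $n^{(1/2-o(1))k}$ automorphisms.

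\subsection{Symmetry and regularity: history and motivation}

Babai \cite{Babai-annals} bounded the order of uniprimitive permutation groups by passing to primitive coherent configurations. Guided by Cameron's classification of large primitive groups \cite{Cameron}, he conjectured that such configurations have quasipolynomially many automorphisms, with explicit exceptions \cite{Babai-ICM}. Sun and Wilmes \cite{Sun-Wilmes} proved the bound $\exp(\widetilde O(n^{1/3}))$. Kivva \cite{Kivva} proved the companion conjecture on motion in rank $4$, and Pyber and Skresanov \cite{Pyber-Skresanov} obtained a nearly linear motion bound for distance-regular graphs. Eberhard \cite{Eberhard} showed that the list of exceptions must be enlarged, and revised the conjecture accordingly.

For strongly regular graphs the conjecture was recently proved by Dbouk, Germany, Mouawad and Najem \cite{DGMN} and, independently, by Novotn\'y \cite{Novotny}. Outside the known exceptions, these graphs have $n^{O(\log n)}$ automorphisms. Corollary~\ref{cor-optimal} shows that when $\xi=O(\sqrt k)$, this bound does not depend on strong regularity. It also applies at every diameter, with $\log k$ in place of $\log n$. It does not cover the strongly regular graphs with $\xi$ much larger than $\sqrt k$.

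Graphs of bounded degree can have exponentially many automorphisms and linear Weisfeiler--Leman dimension \cite{CFI}. The general isomorphism tests for them use group theory \cite{Luks,GNS}, and the test of \cite{GNS} takes time $n^{(\log k)^{O(1)}}$. For the graphs of Corollary~\ref{cor-optimal}, individualization and refinement alone give a test in time $n^{O(\log k)}$.

Theorem~\ref{thm-pcc} is related to Sims' conjecture, proved in \cite{CPSS} using the Classification of Finite Simple Groups. It states that a primitive group with a non-trivial subdegree $k$ has point stabilizers of order bounded in terms of $k$. The automorphism group of a primitive coherent configuration need not even be transitive, so that result does not apply to it. Theorem~\ref{thm-pcc} gives a weaker conclusion from the combinatorial hypothesis alone. It yields a polynomial bound when $k$ is bounded, and Babai's quasipolynomial bound when $k$ is polylogarithmic in $n$. We do not prove the revised conjecture for larger $k$.

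\subsection{Outline of the proof of the main theorem}

We individualize vertices one after another and follow the resulting equitable partitions. The proof has two stages. Each uses a potential whose range is bounded in terms of $k$, which is why $n$ disappears from the answer.

In the first stage we break up the cells with more than $n/(2k)$ vertices. The potential is the number of cells, where very small cells are counted fractionally. The eigenvalue bound implies that the large cells carry a definite share of this potential. One vertex splits a definite share of the large cells. So the potential grows geometrically.

In the second stage a typical vertex has only $O(\xi^2/k)$ neighbors in each adjacent cell. The blocks of the adjacency matrix then have rank $\Omega(k/\xi^2)$ relative to their size. Invariant subspaces with small support account for a relative rank of only $O(\xi/k)$. Hence, if $\xi^3$ is small compared to $k^2$, many invariant subspaces have large support, and a random vertex splits many cells. Finally, we show that this cannot go on unless vertex neighborhoods are split too. A neighborhood can be split fewer than $k$ times, so the process ends.

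The weights in the first stage are close in spirit to the reciprocal list sizes of Novotn\'y \cite{Novotny}. The graphs of Theorem~\ref{thm-sharp} are a variant of those of Cai, F\"urer and Immerman \cite{CFI}, and we analyze them by an expansion argument familiar from proof complexity \cite{BSW}.

\subsection{Organization of the paper}

Section~\ref{sec-prelim} collects definitions and standard estimates. The two stages are carried out in Sections~\ref{sec-large} and~\ref{sec-small}, and are combined in Section~\ref{sec-together}. Sections~\ref{sec-sharp} and~\ref{sec-pcc} prove Theorems~\ref{thm-sharp} and~\ref{thm-pcc}, and can be read on their own. Section~\ref{sec-summary} lists open questions.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and spectral estimates}

We write $V$ for the vertex set of $X$ and $A$ for its adjacency matrix. An \emph{arc} is an ordered pair of adjacent vertices, so there are $nk$ arcs. For $S\subseteq V$, let $N(S)$ be the set of vertices with a neighbor in $S$, let $\one_S$ be the indicator vector of $S$, and let $\rho(S)=|S|/n$ be its \emph{density}. Random vertices are always uniform and independent.

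\begin{lemma}\label{lem-mixing}
Let $S,S'\subseteq V$, $g\in\mathbb R^V$ and $j\geq 1$.
\begin{enumerate}[(a)]
\item $\|A^j\one_S-k^j\rho(S)\one_V\|^2\leq \xi^{2j}|S|(1-\rho(S))$. Hence $\|A\one_S\|^2\leq(\xi^2+k^2\rho(S))|S|$.
\item If no walk of length $j$ joins $S$ to $S'$, then $\rho(S)\rho(S')\leq(\xi/k)^{2j}$.
\item $g^TAg\leq(\xi+k\rho(\supp g))\|g\|^2$.
\item At least $(k-\xi)n\rho(S)(1-\rho(S))$ arcs leave $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), (c) and (d), split the vector into a constant part and a part with sum zero. In (c) the constant part has squared norm at most $\rho(\supp g)\|g\|^2$, by the Cauchy--Schwarz inequality. For (b), restrict the vector in (a) to $S'$.
\end{proof}

\subsection{Equitable partitions}

The parts of a partition $\pi$ of $V$ are called \emph{cells}, and $\pi(x)$ is the cell of $x$. The partition is \emph{discrete} if all cells are singletons. It is \emph{equitable} if for any cells $C,D$, all vertices of $C$ have the same number $t(C,D)$ of neighbors in $D$. In this case
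\begin{equation}\label{eq-double}
 |C|\,t(C,D)=|D|\,t(D,C).
\end{equation}
We abbreviate $t(\pi(x),\pi(y))$ to $t(x,y)$. If $\pi$ is equitable, then the space of vectors constant on cells is $A$-invariant, and $N(S)$ is a union of cells whenever $S$ is.

Let $\pi_v$ be the coarsest equitable refinement of $\pi$ in which $\{v\}$ is a cell, and put $\pi_{vw}=(\pi_v)_w$. This is the partition computed by individualization and color refinement. Thus $b(X)$ is the least number of steps $\pi\mapsto\pi_v$ leading from $\{V\}$ to the discrete partition. We say that $v$ \emph{splits} a cell of $\pi$ if that cell is not a cell of $\pi_v$.

\subsection{Coherent configurations}

A \emph{homogeneous coherent configuration} $\mathfrak X=(V,c)$ is a coloring $c$ of $V\times V$ with the following properties.
\begin{enumerate}[(i)]
\item The diagonal is one color class.
\item The color $c(x,y)$ determines $c(y,x)$.
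\item For all colors $i,j$, the number of $z$ with $c(x,z)=i$ and $c(z,y)=j$ depends only on $c(x,y)$.
\end{enumerate}
The pairs of color $i$ form a digraph $X_i$, called a \emph{constituent}. Its in-degrees and out-degrees are all equal to one number $k_i$, its \emph{degree}. We write $N_i(x)$ for the out-neighborhood of $x$ in $X_i$. The configuration is \emph{primitive} if every non-diagonal constituent is strongly connected. Automorphisms are required to preserve each color. A partition is equitable for $\mathfrak X$ if it is equitable for the out-neighborhoods of every constituent. With this convention, $\pi_v$ and $b(\mathfrak X)$ are defined as for graphs.

\subsection{Standing assumptions}\label{sec-standing}

In Sections~\ref{sec-large}--\ref{sec-together}, the graph $X$ satisfies the hypotheses of Theorem~\ref{thm-main}. Put
\[ T=\frac{4\xi^2}{k},\qquad \alpha=\frac{\varepsilon^4}{64\,T}=\frac{\varepsilon^4k}{256\,\xi^2},\qquad \eta=\frac{\alpha^2}{64}.\]
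Our goal is $b(X)\leq\alpha^{-83}\log k$. For distinct $x,y$ we have $\|A(\one_{\{x\}}-\one_{\{y\}})\|^2\geq 2\varepsilon k$, so $\xi^2\geq\varepsilon k$. Together with the assumed bound on $\xi^3$, this gives
\begin{equation}\label{eq-param}
 \frac{\xi}{k}\leq\alpha\leq\frac{\varepsilon^3}{256},\qquad T\leq\frac1{64\alpha},\qquad \left(\frac{\xi}{k}\right)^3\leq\frac{1}{256k},\qquad k\geq 2^{16}.
\end{equation}
In Sections~\ref{sec-large} and~\ref{sec-small} we also assume $n\geq 2k$. The trace of $A^2$ then gives $\xi^2\geq k(n-k)/(n-1)\geq k/2$, so $T\geq 2$.

\begin{definition}
A cell $C$ is \emph{large} if $\rho(C)>1/(2k)$, and \emph{small} otherwise. The union of the large cells of $\pi$ is denoted by $Z(\pi)$.
\end{definition}

\section{Reduction to partitions with small cells}\label{sec-large}

In this section we find an equitable partition with $\rho(Z(\pi))\leq\eta$. Put $m=\lceil n/k^{11}\rceil$. For a partition $\pi$ define
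\[ \omega(x)=\frac{1}{\max(|\pi(x)|,m)},\qquad \omega(S)=\sum_{x\in S}\omega(x),\qquad \Psi(\pi)=\omega(V)=\sum_{C\in\pi}\min\left(1,\frac{|C|}{m}\right).\]
Then $1\leq\Psi(\pi)\leq k^{11}$, and no weight decreases under refinement. A large cell has weight exactly $1$. A union of cells with at least $m$ vertices has weight at least $1$.

The spectral assumption enters through the following pointwise inequality.

\begin{lemma}\label{lem-pointwise}
Let $\pi$ be equitable. Then $\omega(N(x)\setminus Z(\pi))\leq Tk\,\omega(x)$ for every vertex $x$.
\end{lemma}
\begin{proof}
Let $D=\pi(x)$. By Eq.~\eqref{eq-double}, the value of $A\one_D-k\rho(D)\one_V$ on a cell $C$ is
\[ t(C,D)-k\rho(D)=\frac{|D|}{|C|}\bigl(t(D,C)-k\rho(C)\bigr).\]
So Lemma~\ref{lem-mixing}(a) gives
\[ \sum_{C\in\pi}\frac{\bigl(t(D,C)-k\rho(C)\bigr)^2}{|C|}\leq\frac{\xi^2}{|D|}.\]
If $C$ is small, then $k\rho(C)\leq 1/2$. Since $t(D,C)$ is an integer, the numerator is then at least $t(D,C)/4$. Hence
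\[ \omega(N(x)\setminus Z(\pi))\leq\sum_{C\text{ small}}\frac{t(D,C)}{|C|}\leq\frac{4\xi^2}{|D|}=\frac{Tk}{|D|}.\]
The left side is also at most $k/m\leq Tk/m$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem-share}
Let $\pi$ be equitable with $\rho(Z(\pi))\geq\eta$, and let $\ell$ be the number of large cells. Then $\ell\geq\alpha^{81}\Psi(\pi)$.
\end{lemma}
\begin{proof}
Define $Z_0=Z(\pi)$ and
\[ Z_{i+1}=Z_i\cup\{y:\ |N(y)\cap Z_i|\geq k\rho(Z_i)/2\}.\]
Each vertex of $Z_{i+1}\setminus Z_i$ lies outside $Z(\pi)$ and has at least $k\eta/2$ neighbors in $Z_i$. Summing Lemma~\ref{lem-pointwise} over $x\in Z_i$, we get $(k\eta/2)\,\omega(Z_{i+1}\setminus Z_i)\leq Tk\,\omega(Z_i)$. By Eq.~\eqref{eq-param},
\begin{equation}\label{eq-level}
 \omega(Z_{i+1})\leq(1+2T/\eta)\,\omega(Z_i)\leq\alpha^{-4}\omega(Z_i).
\end{equation}

Next we show that $Z_{20}$ is almost all of $V$. Put $r_i=(1-\rho(Z_i))/\rho(Z_i)$. For random $y$, the variable $|N(y)\cap Z_i|$ has mean $k\rho(Z_i)$. By Lemma~\ref{lem-mixing}(a), its variance is $\sigma^2\leq\xi^2\rho(Z_i)(1-\rho(Z_i))$. By Cantelli's inequality, it falls below its mean by $a=k\rho(Z_i)/2$ or more with probability at most $\sigma^2/(\sigma^2+a^2)$. Therefore
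\[ r_{i+1}\leq\frac{\sigma^2}{a^2}\leq\frac{4\xi^2}{k^2}\,r_i\leq k^{-2/3}r_i .\]
There is a large cell, so $r_0<2k$. Thus $\omega(V\setminus Z_{20})\leq r_{20}\,n/m\leq 2k^{12-40/3}\leq 1$. Since $\omega(Z_0)=\ell$, Eq.~\eqref{eq-level} gives $\Psi(\pi)\leq\alpha^{-80}\ell+1\leq\alpha^{-81}\ell$.
\end{proof}

\begin{lemma}\label{lem-split-large}
Let $\pi$ be equitable with $\ell$ large cells. Then $\Psi(\pi_v)\geq\Psi(\pi)+\alpha\ell$ for some vertex~$v$.
\end{lemma}
\begin{proof}
We consider two cases.

\medskip\noindent\textbf{Case 1.} Assume $n\leq k^{11}$.

Then $m=1$, and $\Psi$ is the number of cells. Let $C$ be a large cell, and put $J=|N(v)\cap C|$ for random $v$. We have $\E J=k\rho(C)$ and $\E J^2\leq\xi^2\rho(C)+k^2\rho(C)^2$. So
\[ \Pr(J>0)\geq\frac{(\E J)^2}{\E J^2}\geq\frac{1}{1+2\xi^2/k}\geq\frac1T .\]
Since $n\geq 2k$, the cell $C$ contains two distinct vertices. At least $2\varepsilon k$ vertices are adjacent to exactly one of them. Hence
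\[ \Pr(0<J<|C|)\geq 2\varepsilon k/n\geq 2\varepsilon\Pr(J=|C|).\]
It follows that $\Pr(0<J<|C|)\geq\varepsilon/(2T)\geq\alpha$. In this event $v$ splits $C$. So some vertex splits at least $\alpha\ell$ cells.

\medskip\noindent\textbf{Case 2.} Assume $n>k^{11}$.

Let $F$ be the set of vertices at distance more than $3$ from at least one large cell. It is a union of cells. There are fewer than $2k$ large cells, so Lemma~\ref{lem-mixing}(b) and Eq.~\eqref{eq-param} give
\[ \rho(F)\leq(2k)^2(\xi/k)^6<1/4.\]
The graph $X-F$ has a connected component of density at least $1/4$. Otherwise its components could be grouped into two sets of density at least $1/4$ with no edge between them, contrary to Lemma~\ref{lem-mixing}(b). Take $v$ in this component.

The balls around $v$ in $X-F$ are unions of cells of $\pi_v$, and each is at most $k+1$ times as large as the previous one. So one of them, say $B$, satisfies $n/k^7\leq|B|\leq 2n/k^6$. Let $B^+$ be the set of vertices within distance $3$ of $B$ in $X$. It is also a union of cells of $\pi_v$.

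Let $C$ be any large cell of $\pi$. Every vertex of $B$ is within distance $3$ of $C$, and a ball of radius $3$ has at most $2k^3$ vertices. Therefore
\[ \frac{n}{2k^{10}}\leq|C\cap B^+|\leq\frac{4n}{k^3}.\]
As $m\leq 2n/k^{11}$ and $|C|>n/(2k)$, both $C\cap B^+$ and $C\setminus B^+$ have at least $m$ vertices. So the weight of $C$ rises from $1$ to at least $2$, and $\Psi(\pi_v)\geq\Psi(\pi)+\ell$.
\end{proof}

\begin{proposition}\label{prop-stage1}
Individualizing at most $11\alpha^{-82}\log k$ suitable vertices yields an equitable partition $\pi$ with $\rho(Z(\pi))\leq\eta$.
\end{proposition}
\begin{proof}
Start from $\{V\}$. While $\rho(Z(\pi))>\eta$, Lemmas~\ref{lem-share} and~\ref{lem-split-large} provide a vertex $v$ with $\Psi(\pi_v)\geq(1+\alpha^{82})\Psi(\pi)$. The claim follows from $1\leq\Psi\leq k^{11}$ and $\log(1+\alpha^{82})\geq\alpha^{82}$.
\end{proof}

\section{Case of a partition with small cells}\label{sec-small}

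If $C$ is a small cell of an equitable partition, then Lemma~\ref{lem-mixing}(a) gives $\sum_x|N(x)\cap C|^2\leq(\xi^2+k/2)|C|\leq Tk|C|/2$. Summing over the small cells, we obtain
\begin{equation}\label{eq-mult}
 \sum_{\text{arcs }(x,y),\ y\notin Z(\pi)}t(x,y)\leq\frac{Tnk}{2}.
\end{equation}

\subsection{A random vertex splits many cells}

The next proposition is the step that produces the exponent $2/3$.

\begin{proposition}\label{prop-rank}
Let $\pi$ be a non-discrete equitable partition with $\rho(Z(\pi))\leq\eta$. Then there are at least $2\alpha n$ vertices $w$ such that the cells split by $w$ have total density at least $\alpha$.
\end{proposition}
\begin{proof}
For a cell $C$, let $E_C$ be the diagonal matrix with diagonal $\one_C$. We estimate in two ways the sum
\[ R=\sum_{\text{arcs }(x,y)}\frac{\rk\left(E_{\pi(x)}AE_{\pi(y)}\right)-1}{\sqrt{|\pi(x)|\,|\pi(y)|}},\]
all of whose terms are non-negative.

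\medskip\noindent\textbf{Lower bound.}
Let $(x,y)$ be an arc, with $C=\pi(x)$ and $D=\pi(y)$. The $C\times D$ block of $A$ has row sums $t=t(x,y)$ and column sums $t'=t(y,x)$. So its singular values are at most $\sqrt{tt'}$. The sum of their squares is $|C|t=\sqrt{|C||D|tt'}$. Hence its rank is at least $\sqrt{|C||D|/(tt')}$.

Call the arc \emph{mixed} if this block has a zero entry. A zero-one matrix of rank $1$ without zero rows or columns has no zero entries. So the block of a mixed arc has rank at least $2$, and the arc contributes at least $1/(2\sqrt{tt'})$ to $R$.

Let $S\neq\emptyset$ be the union of the non-singleton cells. Take $x\in S$ and another vertex $x'\in\pi(x)$. At least $\varepsilon k$ neighbors $y$ of $x$ are not adjacent to $x'$. For each of them the arc $(x,y)$ is mixed, and in particular $y\in S$. As in Babai's proof of \eqref{eq-babai}, Lemma~\ref{lem-mixing}(c) applied to $\one_S$ gives $\rho(S)\geq\varepsilon-\xi/k\geq\varepsilon/2$. Thus there are at least $\varepsilon^2nk/2$ mixed arcs.

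At most $2\eta nk$ arcs have an end in $Z(\pi)$. So at least $\varepsilon^2nk/4$ mixed arcs have both ends in small cells. The sum of $\sqrt{tt'}\leq(t+t')/2$ over these arcs is at most $Tnk/2$, by Eq.~\eqref{eq-mult}. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq-R-lower}
 R\geq\frac{(\varepsilon^2nk/4)^2}{Tnk}=4\alpha nk .
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Let $\mathcal B$ be the real algebra generated by $A$ and the matrices $E_C$. It is closed under transposition, and it preserves the space $W$ of vectors constant on cells. Hence there is an orthogonal decomposition
\[ \mathbb R^V=W\oplus U_1\oplus\dots\oplus U_r\]
in which each $U_i$ is an irreducible $\mathcal B$-module. Define $g_i\in\mathbb R^V$ by
\[ g_i(x)=\sqrt{\dim(E_{\pi(x)}U_i)/|\pi(x)|},\qquad\text{so that}\quad \|g_i\|^2=\dim U_i .\]
The operator $E_CAE_D$ respects the decomposition. Its rank on $W$ is at most $1$. Its rank on $U_i$ is at most the smaller of $\dim(E_CU_i)$ and $\dim(E_DU_i)$, and hence at most their geometric mean. Therefore
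\[ R\leq\sum_{i=1}^r g_i^TAg_i .\]

Call $U_i$ \emph{wide} if $\rho(\supp g_i)\geq\alpha$, and let $U$ be the sum of the wide modules. If $U_i$ is not wide, then Lemma~\ref{lem-mixing}(c) and the inequality $\xi\leq\alpha k$ give $g_i^TAg_i\leq 2\alpha k\dim U_i$. If $U_i$ is wide, then $g_i^TAg_i\leq k\dim U_i$. So $R\leq 2\alpha nk+k\dim U$. Comparing with Eq.~\eqref{eq-R-lower}, we get $\dim U\geq 2\alpha n$.

\medskip\noindent\textbf{Conclusion.}
There are at least $\dim U$ vertices $w$ such that $\one_{\{w\}}$ is not orthogonal to $U$. Fix such a vertex. Choose a wide module $U_i$ whose orthogonal projection $P$ satisfies $P\one_{\{w\}}\neq 0$. Note that $P$ commutes with $\mathcal B$.

The space $W'$ of vectors constant on the cells of $\pi_w$ is a $\mathcal B$-module containing $\one_{\{w\}}$. By irreducibility, $PW'=U_i$. If $w$ does not split the cell $C$, then $E_CW'\subseteq W$, and so $E_CU_i=PE_CW'=0$. Thus $w$ splits every cell contained in $\supp g_i$.
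\end{proof}

\subsection{From splitting cells to splitting neighborhoods}

A cell may be split a number of times that grows with $n$, so Proposition~\ref{prop-rank} is not yet enough. We convert it into progress inside neighborhoods.

\begin{definition}
Let $\pi'$ be an equitable refinement of an equitable partition $\pi$. An arc $(x,y)$ is \emph{stable} if $N(x)\cap\pi(y)=N(x)\cap\pi'(y)$. Let $\delta(\pi,\pi')$ be the fraction of arcs that are not stable.
\end{definition}

The following lemma says that if few arcs are unstable, then a single random vertex already achieves almost all of the splitting done by $\pi'$.

\begin{lemma}\label{lem-local-global}
Let $\pi'$ be an equitable refinement of an equitable partition $\pi$. For random vertices $z$ and $u$,
\[ \Pr\bigl(\pi_z(u)\not\subseteq\pi'(u)\bigr)\leq 16\,\delta(\pi,\pi').\]
\end{lemma}
\begin{proof}
Suppose that $(x,y)$ is stable and $\pi_z(x)\subseteq\pi'(x)$. We claim that $\pi_z(y)\subseteq\pi'(y)$. Let $y'\in\pi_z(y)$. Since $\pi_z$ is equitable, $y'$ has a neighbor $x'\in\pi_z(x)\subseteq\pi'(x)$. The vertices $x$ and $x'$ have equally many neighbors in $\pi(y)$, and equally many in $\pi'(y)$. By stability, every neighbor of $x'$ in $\pi(y)$ therefore lies in $\pi'(y)$. In particular $y'\in\pi'(y)$, as claimed.

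Since $\pi_z(z)=\{z\}$, we conclude that $\pi_z(u)\subseteq\pi'(u)$ whenever a directed path of stable arcs leads from $z$ to $u$.

Put $\delta=\delta(\pi,\pi')$. We may assume $\delta<1/16$. If no stable arc leaves a set $S$, then Lemma~\ref{lem-mixing}(d) gives $\rho(S)(1-\rho(S))\leq 2\delta$. So $\rho(S)\leq 4\delta$ or $\rho(S)\geq 1-4\delta$. List the strong components of the digraph of stable arcs so that no stable arc leaves the union of an initial segment. The densities of these unions increase from $0$ to $1$ and avoid the interval $(4\delta,1-4\delta)$. Hence some strong component has density at least $1-8\delta$. It contains both $z$ and $u$ with probability at least $1-16\delta$.
\end{proof}

Our second potential is
\[ \Phi(\pi)=\frac{1}{nk}\sum_{x\in V}\bigl|\{C\in\pi:\ C\cap N(x)\neq\emptyset\}\bigr|,\qquad 0<\Phi(\pi)\leq 1.\]

\begin{proposition}\label{prop-stage2}
Let $\pi$ be equitable with $\rho(Z(\pi))\leq\eta$. Then either $\pi_v$ is discrete for some vertex $v$, or $\Phi(\pi_{vw})\geq\Phi(\pi)+\alpha^5/16$ for some vertices $v,w$.
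\end{proposition}
\begin{proof}
Assume that no $\pi_v$ is discrete. Let $v,w,z,u$ be random vertices, and put $\bar\delta=\E\,\delta(\pi,\pi_{vw})$. Since $Z(\pi_v)\subseteq Z(\pi)$, Proposition~\ref{prop-rank} applies to every $\pi_v$. It gives
\begin{equation}\label{eq-global}
 \Pr\bigl(\pi_{vw}(u)\neq\pi_v(u)\bigr)\geq 2\alpha^2 .
\end{equation}

Now apply Lemma~\ref{lem-local-global} twice: with $\pi'=\pi_z$ and the random vertex $v$, and with $\pi'=\pi_{vw}$ and the random vertex $z$. As $\E\,\delta(\pi,\pi_z)\leq\bar\delta$, the inclusions
\[ \pi_v(u)\subseteq\pi_z(u)\subseteq\pi_{vw}(u)\]
both hold with probability at least $1-32\bar\delta$. They imply $\pi_{vw}(u)=\pi_v(u)$. So Eq.~\eqref{eq-global} gives $\bar\delta\geq\alpha^2/16$.

Fix $v,w$ with $\delta(\pi,\pi_{vw})\geq\alpha^2/16$, and put $t_0=32T/\alpha^2\leq 1/(2\alpha^3)$. The arcs $(x,y)$ with $y\in Z(\pi)$ form a fraction at most $\eta=\alpha^2/64$ of all arcs. By Eq.~\eqref{eq-mult}, so do the arcs with $y\notin Z(\pi)$ and $t(x,y)>t_0$, where $t$ refers to $\pi$. Hence at least $\alpha^2nk/32$ unstable arcs have $t(x,y)\leq t_0$.

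These arcs give at least $\alpha^2nk/(32t_0)\geq\alpha^5nk/16$ distinct pairs $(x,C)$, with $C\in\pi$, for which $N(x)\cap C$ meets two or more cells of $\pi_{vw}$. Each such pair increases $nk\Phi$ by at least $1$.
\end{proof}

\section{Putting it all together}\label{sec-together}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
First suppose that $n<2k$. For each pair of vertices, at least $2\varepsilon k>\varepsilon n$ vertices are adjacent to exactly one member of the pair. As in \cite{Babai-annals}, a union bound shows that some $\lceil 2\varepsilon^{-1}\ln n\rceil$ vertices distinguish all pairs. By Eq.~\eqref{eq-param}, this number is less than $\alpha^{-83}\log k$.

Now let $n\geq 2k$. Start from the partition given by Proposition~\ref{prop-stage1} and apply Proposition~\ref{prop-stage2} repeatedly. Its hypothesis is preserved under refinement. Since $0<\Phi\leq 1$, its second alternative occurs at most $16\alpha^{-5}$ times, after which one more vertex makes the partition discrete. Therefore
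\[ b(X)\leq 11\alpha^{-82}\log k+32\alpha^{-5}+1\leq\alpha^{-83}\log k .\]
The last assertion of the theorem is the case $\varepsilon=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-optimal}]
If $\xi\leq a\sqrt k$, then the spectral hypothesis of Theorem~\ref{thm-main} holds as soon as $\sqrt k\geq 256a^3/\varepsilon^4$. Moreover $\xi^2/k\leq a^2$. Now use Eq.~\eqref{eq-conseq}.
\end{proof}

\section{Sharpness of the exponent}\label{sec-sharp}

In this section we prove Theorem~\ref{thm-sharp}. Fix an odd prime $p$ and put $d=p+1$.

\subsection{The construction}

\begin{lemma}\label{lem-base}
There exists $\gamma>0$ such that for all large $M$ there is a $d$-regular graph $Y$ on $M$ vertices with girth at least $9$, with $\xi(Y)^2\leq 4p+1$, and with
\begin{equation}\label{eq-lossless}
 |N(U)|\geq(d-5/4)|U|\qquad\text{whenever }|U|\leq\gamma M .
\end{equation}
\end{lemma}
\begin{proof}
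Let $Y$ be a uniformly random $d$-regular graph on $M$ vertices, and fix $\theta>0$. We use three known facts.
\begin{enumerate}[(1)]
\item With probability $1-o(1)$ we have $\xi(Y)\leq 2\sqrt{d-1}+\theta$ \cite{Friedman,Bordenave}.
\item For some $\gamma'>0$, with probability $1-o(1)$ every set $S$ of at most $\gamma'M$ vertices spans at most $(1+\theta)|S|$ edges \cite[Theorem~4.16]{HLW}.
\item The probability that the girth is at least $9$ tends to a positive limit \cite{Bollobas}.
\end{enumerate}
Take $\theta=1/(4d)$ and a graph with all three properties. Then $\xi(Y)^2\leq 4p+1$.

Let $\gamma=\gamma'/(d+1)$ and $|U|\leq\gamma M$. Every edge meeting $U$ lies in $U\cup N(U)$, and every edge inside $U$ lies in $U\cap N(U)$. So $d|U|\leq(1+\theta)(|U|+|N(U)|)$, which implies Eq.~\eqref{eq-lossless}.
\end{proof}

For each vertex $u$ of $Y$, choose $d$ pairwise linearly independent linear functionals $f_{uv}$ on $\F_p^2$, indexed by $v\in N(u)$. Every non-zero functional is proportional to exactly one of them. Let $s=(s_{uv})$ assign an element of $\F_p$ to each arc of $Y$.

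\begin{definition}
The graph $X_s$ has vertex set $V(Y)\times\F_p^2$. Vertices $(u,a)$ and $(u',a')$ are adjacent if $u\neq u'$, the vertices $u,u'$ have a common neighbor $v$ in $Y$, and
\[ f_{uv}(a)+s_{uv}=f_{u'v}(a')+s_{u'v}.\]
The sets $\{u\}\times\F_p^2$ are called \emph{fibers}.
\end{definition}

By the girth condition, $v$ is unique. So $X_s$ has $n=p^2M$ vertices and is regular of degree $k=d(d-1)p=p^2(p+1)$. We show that $X_0$ has the required properties.

\begin{lemma}\label{lem-example}
In every $X_s$, two distinct vertices of one fiber have exactly $p^2$ common neighbors, and two vertices of different fibers have fewer. Moreover, $\xi(X_0)\leq 3p^2<3k^{2/3}$.
\end{lemma}
\begin{proof}
If $a\neq a'$, then $f_{uv}(a)=f_{uv}(a')$ for exactly one $v$. So $(u,a)$ and $(u,a')$ have $p$ common neighbors in each of $p$ fibers, and no others.

Let $u\neq u'$. A common neighbor of $(u,a)$ and $(u',a')$ in the fiber over $w$ determines a walk $u,v,w,v',u'$ in $Y$. There are at most $p-1$ such walks with $v=v'$, and each accounts for at most $p$ common neighbors. By the girth condition there is at most one with $v\neq v'$, and it accounts for one common neighbor. The total is less than $p^2$.

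Let $B$ be the adjacency matrix of $Y$. On the vectors constant on fibers, the adjacency matrix $A$ of $X_0$ acts as $p(B^2-dI)$. This gives the eigenvalue $k$ once, and otherwise eigenvalues in $[-pd,\,3p^2]$.

Over $\mathbb C$, the orthogonal complement of this space has a basis of vectors $e_{u,v,\psi}$. Here $(u,v)$ is an arc of $Y$, $\psi$ is a non-trivial additive character of $\F_p$, and $e_{u,v,\psi}$ equals $\psi\circ f_{uv}$ on the fiber over $u$ and vanishes elsewhere. For $v'\neq v$, the function $\psi\circ f_{uv}$ sums to zero on each level set of $f_{uv'}$. Hence
\[ Ae_{u,v,\psi}=p\sum_{u'\in N(v)\setminus\{u\}}e_{u',v,\psi}.\]
So the remaining eigenvalues are $p^2$ and $-p$.
\end{proof}

\subsection{The lower bound on the dimension}

A \emph{solution} on $U\subseteq V(Y)$ is a family $(\tau_u)_{u\in U}$ of vectors in $\F_p^2$ such that, for every $v$, the value $f_{uv}(\tau_u)+s_{uv}$ is the same for all $u\in U\cap N(v)$. A solution defines an isomorphism $(u,a)\mapsto(u,a+\tau_u)$ between the subgraphs of $X_0$ and $X_s$ induced on $U\times\F_p^2$.

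\begin{lemma}\label{lem-noniso}
For some $s$, the graphs $X_0$ and $X_s$ are not isomorphic.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-example}, an isomorphism maps fibers to fibers. The set $V(Y)\times\{0\}$ meets each fiber once and induces a $d(d-1)$-regular subgraph of $X_0$. Its image $\{(u,\tau_u)\}$ has the same two properties in $X_s$, which forces $(\tau_u)$ to be a solution on $V(Y)$.

In that case $s$ is determined by the $M$ vectors $\tau_u$ and the $M$ common values. This accounts for at most $p^{3M}$ of the $p^{dM}$ choices of $s$, and $d\geq 4$.
\end{proof}

Put $K=\lfloor\gamma M/12\rfloor$.

\begin{lemma}\label{lem-closure}
To each $P\subseteq V(Y)$ with $|P|\leq K$ one can assign a set $\cl(P)\supseteq P$ with the following property. If $P\subseteq P'$ and $|P'|\leq K$, then $\cl(P)\subseteq\cl(P')$, and every solution on $\cl(P)$ extends to $\cl(P')$.
\end{lemma}
\begin{proof}
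For $u\in U$, call a neighbor of $u$ \emph{shared in $U$} if it is adjacent to another vertex of $U$. Say that $U$ is \emph{tied to $P$} if $P\subseteq U$, $|U|\leq\gamma M$, and every $u\in U\setminus P$ has at least three neighbors shared in $U$. For such a set, Eq.~\eqref{eq-lossless} gives
\[ (d-5/4)|U|\leq|N(U)|\leq d|P|+(d-3/2)(|U|-|P|),\]
so $|U|\leq 6|P|\leq\gamma M/2$. Hence the union of two sets tied to $P$ is tied to $P$. The set $P$ is tied to itself, so there is a largest set tied to $P$. Call it $\cl(P)$. If $P\subseteq P'$, then $\cl(P)\cup P'$ is tied to $P'$, so $\cl(P)\subseteq\cl(P')$.

We show by induction on $|U|$ that a solution on $\cl(P)$ extends to every $U\supseteq\cl(P)$ with $|U|\leq\gamma M$. If $U\neq\cl(P)$, then $U$ is not tied to $P$. So some $u\in U\setminus P$ has at most two neighbors shared in $U$, and necessarily $u\notin\cl(P)$. Extend the solution to $U\setminus\{u\}$. The vector $\tau_u$ must then satisfy at most two linear equations. Their left sides are independent, so they can be solved.
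\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
We use Hella's bijective game with $K$ pairs of pebbles \cite{Hella}. In each round Spoiler picks up a pair of pebbles, Duplicator chooses a bijection between the vertex sets, and Spoiler places the pebbles on a vertex and its image. If Duplicator can always keep the pebbled map a partial isomorphism, then the $(K-1)$-dimensional Weisfeiler--Leman algorithm does not distinguish the graphs \cite{CFI,Hella}.

Take $s$ from Lemma~\ref{lem-noniso} and play on $X_0$ and $X_s$. Let $P$ be the set of vertices of $Y$ whose fibers carry pebbles. Duplicator maintains a solution on $\cl(P)$ that induces the pebbled map. When a pair of pebbles is picked up, she restricts the solution to the new set $\cl(P)$. For each $u$ she then fixes an extension to $\cl(P\cup\{u\})$, and translates the fiber over $u$ by the resulting vector $\tau_u$. This defines her bijection. If Spoiler plays in the fiber over $u$, she keeps the extension chosen for $u$.

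Duplicator never loses, so $\WL(X_0)\geq K$, which is linear in $n$. The values of $q$ and $\xi$ are given by Lemma~\ref{lem-example}.
\end{proof}

\section{Primitive coherent configurations with a constituent of small degree}\label{sec-pcc}

Let $\mathfrak X=(V,c)$ be a primitive coherent configuration. Following \cite{Babai-annals}, we say that $z$ \emph{distinguishes} $y$ and $y'$ if $c(z,y)\neq c(z,y')$. The number of such $z$ depends only on the color $j=c(y,y')$, and is denoted by $D(j)$.

The proof of Theorem~\ref{thm-pcc} compares the cost of a local choice with its global effect. Individualizing a vertex in a cell of size at most $k$ costs a factor of at most $k$ in the order of the group. We show that it lowers the average logarithm of the cell size by an amount depending only on $k$. The first lemma is a counting argument of the kind used in \cite{Babai-annals}.

\begin{lemma}\label{lem-dist}
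Let $X_i$ be a constituent of degree $k\geq 2$. Any two distinct vertices of $N_i(x)$ are distinguished by at least $n/(k(k-1))$ vertices.
\end{lemma}
\begin{proof}
Let $j$ be the color of the pair. By coherence, every pair of color $j$ has a common in-neighbor in $X_i$. Hence $k_j\leq k(k-1)$.

We claim that for all $z,y\in V$, the vertex $z$ distinguishes $y$ from some $y'\in N_j(y)$. Otherwise $N_j(y)\subseteq N_l(z)$, where $l=c(z,y)$. By coherence the same inclusion holds for every vertex of $N_l(z)$ in place of $y$. As $X_j$ is strongly connected, $N_l(z)=V$. This is impossible, because the diagonal is a color class.

Counting the triples $(z,y,y')$, we get $nk_jD(j)\geq n^2$.
\end{proof}

For a partition $\pi$, put $h(\pi)=\frac1n\sum_{z\in V}\ln|\pi(z)|$. Then $0\leq h(\pi)\leq\ln n$.

\begin{lemma}\label{lem-entropy}
Let $X_i$ be a constituent of degree $k\geq 2$. Let $\pi$ be equitable for $\mathfrak X$, and let $C\subseteq N_i(x)$ be a cell of size $t$. Then for every $y\in C$,
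\[ h(\pi)-h(\pi_y)\geq\frac{1-1/t}{k(k-1)} .\]
\end{lemma}
\begin{proof}
For random $z$, the left side is the conditional entropy of $\pi_y(z)$ given $\pi(z)$. The cell $\pi_y(z)$ determines the color $c(z,y)$. So the left side is at least the conditional entropy of $c(z,y)$ given $\pi(z)$.

Fix a cell $C'$, and let $p_l$ be the proportion of pairs in $C'\times C$ that have color $l$. Since $\pi$ is equitable, every row and every column of $C'\times C$ has this same distribution of colors. Looking at the column of $y$, we see that the entropy of $c(z,y)$, given $z\in C'$, equals
\[ \sum_l p_l\ln(1/p_l)\geq 1-\sum_l p_l^2 .\]
Looking at the row of any $z\in C'$, we see that the right side is the probability that $z$ distinguishes two independent uniform elements of $C$. These elements are distinct with probability $1-1/t$. Now average over $z\in V$ and apply Lemma~\ref{lem-dist}.
\end{proof}

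\begin{proof}[Proof of Theorem~\ref{thm-pcc}]
Let $X_i$ be the constituent of degree $k$. Individualize any vertex $y_0$, and let $\pi^0$ be the resulting equitable partition.

Suppose that $\pi^{j-1}$ is defined and is not discrete. Since $X_i$ is strongly connected, it has an arc $(x,y_j)$ such that $\{x\}$ is a cell and the cell $C_j$ of $y_j$ is not a singleton. Then $C_j\subseteq N_i(x)$, so its size $t_j$ satisfies $2\leq t_j\leq k$. Put $\pi^j=(\pi^{j-1})_{y_j}$. After some number $L$ of steps the partition is discrete. By Lemma~\ref{lem-entropy},
\begin{equation}\label{eq-budget}
 \sum_{j=1}^{L}\left(1-\frac1{t_j}\right)\leq k(k-1)\ln n .
\end{equation}

The pointwise stabilizer of $y_0,\dots,y_{j-1}$ preserves $C_j$. Hence $|\Aut(\mathfrak X)|\leq n\prod_jt_j$. The function $\ln t/(1-1/t)$ is increasing for $t>1$, so Eq.~\eqref{eq-budget} gives
\[ \sum_{j=1}^L\ln t_j\leq\frac{k\ln k}{k-1}\cdot k(k-1)\ln n=k^2\ln k\,\ln n .\]
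This proves the bound on the order.

Eq.~\eqref{eq-budget} also gives $L\leq 2k^2\ln n$. So at most $k^4\ln n$ unordered pairs of distinct vertices lie inside one of the sets $C_j$. By Lemma~\ref{lem-dist} and a union bound, some set of at most $1+k^2\ln(k^4\ln n)$ vertices distinguishes all these pairs. Individualize this set together with $y_0$, and call the resulting partition $\sigma$.

The partition $\sigma$ refines $\pi^0$. If it refines $\pi^{j-1}$, then $C_j$ is a union of cells of $\sigma$, and no two vertices of $C_j$ share a cell. So $\{y_j\}$ is a cell of $\sigma$, and $\sigma$ refines $\pi^j$. By induction $\sigma$ is discrete.
\end{proof}

\section{Summary and open questions}\label{sec-summary}

Theorems~\ref{thm-main} and~\ref{thm-sharp} show that $\xi=\Theta(k^{2/3})$ is the point at which spectral expansion begins to bound the splitting number and the Weisfeiler--Leman dimension in terms of the degree. Our examples limit refinement, but we do not claim that they have many automorphisms. For the order of the group, the threshold could be higher.

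\begin{problem}
What is the supremum of the exponents $\beta$ such that, for every large fixed $k$, the $k$-regular graphs with $q\leq k/2$ and $\xi\leq k^{\beta}$ have polynomially many automorphisms? By Theorem~\ref{thm-main} it is at least $2/3$.
\end{problem}

For a primitive coherent configuration with a non-diagonal constituent of bounded degree, Theorem~\ref{thm-pcc} gives a splitting set of size $O(\log\log n)$. Sims' conjecture suggests that the dependence on $n$ should disappear.

\begin{problem}
Is $b(\mathfrak X)$ bounded by a function of the least degree $k$ of a non-diagonal constituent, for every primitive coherent configuration $\mathfrak X$? Is $|\Aut(\mathfrak X)|\leq n^{O(k)}$?
\end{problem}

\end{document}
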